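\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\X{\mathbf{X}}
\def\N{\mathrm{N}}
\def\ab{\mathrm{ab}}
\def\cF{\mathcal{F}}
\def\cC{\mathcal{C}}
\def\fn{\mathfrak{n}}
\def\fq{\mathfrak{q}}
\def\fr{\mathfrak{r}}
\def\fs{\mathfrak{s}}
\def\fl{\mathfrak{l}}
\def\fP{\mathfrak{P}}
\def\lra{\longrightarrow}

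\begin{document}

\title{The Main Conjecture from the Class Number Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a converse theorem for $p$-adic zeta functions over a number field that is not totally real. Consider any family of pseudo-measures on the Galois groups of abelian extensions whose ramification above $p$ is confined to a suitable set $\Sigma$. Suppose that the family has the usual Euler factors, obeys the Artin formalism, and has poles. We show that it then lies in the Fitting ideals of the corresponding Iwasawa modules, after a twist by a single Adams operation $a\in\widehat{\Z}^*$. It generates these ideals exactly when its residues are those predicted by the $p$-adic class number formula. Every $a$ occurs. The theorem is integral and equivariant, and it includes $p=2$. The proof uses no automorphic forms and no special units.
\end{abstract}

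\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be a number field and let $p$ be a prime. A main conjecture over $K$ states that a $p$-adic $L$-function generates the Fitting ideal of a Galois module built from ray class groups. The standard proofs obtain one inclusion between these ideals from a construction: either Galois extensions are produced by Ribet's method \cite{wiles,ht,hsieh,dk,dksw}, or an Euler system is available \cite{rubin}. The class number formula compares the products of the two sides over all characters. It enters at the end, to promote the inclusion to an equality. The proof of the Brumer--Stark conjecture by Dasgupta, Kakde, Silliman, and Wang has this shape; see \cite[\S2.5]{dksw}.

In this paper we show that, if $K$ is not totally real, the $p$-adic class number formula also yields the inclusion, up to one unavoidable ambiguity. Nothing about the $p$-adic $L$-functions is used except their integrality and their formal properties.

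Two difficulties must be overcome. The first is that the class number formula gives one number for each field, whereas the main conjecture locates the zeros of a power series. We show that a pole determines the entire leading term of the zeta function in the directions ramified at auxiliary primes. This term is a polynomial in many variables, and unique factorization separates the contributions of the individual characters. The second difficulty is that the class number formula does not distinguish a character $\chi$ from its conjugates $\chi^a$. We show that this ambiguity is real, and that it consists of a single $a\in\widehat{\Z}^*$, the same for all characters and all fields.

We now state the results, and then describe their limits and their proofs.

\subsection{Zeta Systems}\label{ss:systems}

Let $K$ have $r_1$ real and $r_2\geq1$ complex places. Let $\Sigma$ be a set of primes of $K$ above $p$ such that
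\begin{equation}\label{e:degree}
\sum_{v\in\Sigma}[K_v:\Q_p]=r_1+r_2 .
\end{equation}
The set $\Sigma'$ of the remaining primes above $p$ is nonempty. By class field theory there is a $\Z_p$-extension $K_\infty/K$ unramified outside $\Sigma$. We fix one, cut out by $\lambda\colon G_K\to\Z_p$, and assume throughout that
\begin{equation}\label{e:fd}
\text{no finite prime outside $\Sigma'$ splits completely in $K_\infty$.}
\end{equation}
For example, suppose that $K$ contains a CM field and that $\Sigma$ comes from a $p$-ordinary CM type $\Phi$ of that field. Take for $\lambda$ a multiple of the logarithm of a Hecke character of type $\Phi$. Then \eqref{e:fd} holds, because $\lambda$ is ramified at each prime of $\Sigma$ and the values of the character at primes not above $p$ are not roots of unity.

Let $\cF$ be the set of fields obtained from $K$ by a finite tower of cyclic extensions unramified above $\Sigma'$ and at the infinite places. A set of primes of a field also denotes the set of primes above it in any extension. For $F\in\cF$, the letter $S$ always denotes a finite set of finite primes of $F$ that contains $\Sigma$ and is disjoint from $\Sigma'$. Let $G_{F,S}$ be the Galois group of the maximal extension of $F$ unramified at all places outside $S$. Let $X_{F,S}$ be the pro-$p$ part of $G_{F,S}^{\ab}$, and put
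\[ \Lambda_{F,S}=\Z_p[[G_{F,S}^{\ab}]]. \]

A \emph{pseudo-measure} is an element $\xi$ of the total ring of fractions of $\Lambda_{F,S}$ such that $(g-1)\xi\in\Lambda_{F,S}$ for all $g\in G_{F,S}^{\ab}$ \cite{serre}. It has a value $\xi(\psi)$ at every continuous character $\psi\neq1$ with values in $\overline{\Q}_p^*$. Its \emph{residue} $\Res(\xi)$ is the ideal of $\Z_p$ generated by the augmentations of the elements $(g-1)\xi$. We write $\doteq$ when two functions of the infinite order characters $\psi$ of $G_{F,S}^{\ab}$ agree up to a unit of $\Lambda_{F,S}$. The restriction of $\psi$ to an extension $L$ is denoted $\psi_L$.

\begin{definition}\label{d:system}
A \emph{zeta system} is a family of pseudo-measures $\xi_{F,S}$, one for each $F\in\cF$ and each $S$, with the following properties.
\begin{itemize}
\item[(Z1)] \emph{Euler factors.} If $\fq\notin S$ and $\fq\nmid p$, then
\[ \xi_{F,S\cup\{\fq\}}(\psi)\doteq(1-\psi(\fq)\N\fq^{-1})\,\xi_{F,S}(\psi). \]
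\item[(Z2)] \emph{Artin formalism.} If $L/F$ is cyclic and unramified outside $S$, then
\[ \xi_{L,S}(\psi_L)\doteq\prod_{\eta}\xi_{F,S}(\psi\eta), \]
where $\eta$ runs over the characters of $\Gal(L/F)$.
\item[(Z3)] \emph{Poles.} $\Res(\xi_{F,\Sigma})\neq0$.
\end{itemize}
It \emph{satisfies the class number formula} if
\begin{equation}\label{e:cnf}
\Res(\xi_{F,\Sigma})=|(X_{F,\Sigma})_{\mathrm{tors}}|\cdot\Z_p\qquad\text{for all }F\in\cF.
\end{equation}
\end{definition}

For totally real fields, the analogue of \eqref{e:cnf} is what Colmez's residue formula \cite{colmez} and Coates's formula for the torsion subgroup \cite{coates} give under Leopoldt's conjecture. In our setting Leopoldt's conjecture is replaced by the statement
\begin{equation}\label{e:leo}
\operatorname{rank}_{\Z_p}X_{F,\Sigma}=1\qquad\text{for all }F\in\cF.
\end{equation}

\subsection{The Main Theorem}

Let $H/F$ be an abelian extension unramified outside $S$, with group $G$. Let $I_{F,S}$ be the augmentation ideal of $\Z_p[[G_{F,S}]]$, and put
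\[ Y_{H,S}=\Z_p[[G]]\,\widehat\otimes_{\Z_p[[G_{F,S}]]}\,I_{F,S}. \]
The map $d\colon G_F\to Y_{H,S}$ given by $d(w)=1\otimes(w-1)$ is a cocycle. It gives an exact sequence
\begin{equation}\label{e:xy}
0\lra X_{H,S}\lra Y_{H,S}\lra I_G\lra0,
\end{equation}
where $I_G$ is the augmentation ideal of $\Z_p[[G]]$. This is the module with which Ritter and Weiss formulate the equivariant main conjecture \cite{rw}. See also \cite[\S5.6]{nsw}, and compare the universal cocycle of \cite[\S5]{dksw}.

By a \emph{tower} we mean a field $H_\infty=HK_\infty$, with $H/F$ finite, abelian, and unramified outside $S$. We then write $\Lambda=\Z_p[[\Gal(H_\infty/F)]]$.

\begin{prop}\label{p:tau}
Assume \eqref{e:leo}. There is a zeta system $\tau$ that satisfies the class number formula and such that
\[ \Fitt_\Lambda\bigl(Y_{H_\infty,S}/\Lambda\,d(w)\bigr)=(w-1)\tau_{F,S}\Lambda \]
for all towers $H_\infty$ and all $w\in G_F$.
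\end{prop}

After inverting $p$, and apart from its pole, $\tau_{F,S}$ is the characteristic power series of the Iwasawa module $X_{H_\infty,S}$. The equivariant main conjecture for a zeta system $\xi$ is the statement $\xi_{F,S}\doteq\tau_{F,S}$.

For $a\in\widehat{\Z}^*$ let $[a]$ be the automorphism of $\Lambda_{F,S}$ induced by $g\mapsto g^a$. In \S\ref{ss:twist} we define the \emph{Adams twist} $\xi^{(a)}$ of a zeta system. One applies $[a]$ to $\xi_{F,S}$ and then restores the original Euler factors at the primes of $S\setminus\Sigma$. The twist is again a zeta system, with the same residues, and $\xi^{(1)}=\xi$. Our main result is the following.

\begin{theorem}\label{t:main}
Let $\xi$ be a zeta system. Then \eqref{e:leo} holds, and:
\begin{enumerate}
\item There is an $a\in\widehat{\Z}^*$ such that
\[ \xi_{F,S}\in\tau^{(a)}_{F,S}\,\Lambda_{F,S}\qquad\text{for all $F\in\cF$ and all $S$.} \]
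\item We have $\xi_{F,S}\doteq\tau^{(a)}_{F,S}$ for all $F$ and $S$ if and only if $\xi$ satisfies the class number formula.
\item If $b\in\widehat{\Z}^*$ and $\xi_{K,S}\in\tau^{(b)}_{K,S}\,\Lambda_{K,S}$ for all $S$, then $b=a$.
\end{enumerate}
\end{theorem}

We call $a$ the \emph{exponent} of $\xi$. Under \eqref{e:leo}, the zeta systems that satisfy the class number formula are therefore classified, up to units, by $\widehat{\Z}^*$. Since the exponent can be read off over $K$, the main conjecture ascends from $K$ to its solvable extensions, together with a Stickelberger theorem.

\begin{corollary}\label{c:ascend}
Let $\xi$ be a zeta system such that $\xi_{K,S}\in\tau_{K,S}\Lambda_{K,S}$ for all $S$.
\begin{enumerate}
\item Let $F\in\cF$, let $H/F$ be finite, abelian, and unramified outside $S$, and let $w\in G_F$ lie in an inertia group. Then $(w-1)\xi_{F,S}$ annihilates $\Cl(H)\otimes\Z_p$.
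\item If $\xi$ satisfies the class number formula, then it satisfies the equivariant main conjecture over every $F\in\cF$.
\end{enumerate}
\end{corollary}

\begin{remark}\label{r:limits}
We state what is not proved here. When $K$ contains a CM field, the natural candidates for $\xi$ are the $p$-adic Hecke $L$-functions of Katz \cite{katz}, Colmez--Schneps \cite{cs}, and Kings--Sprang \cite{ks}. We do not verify the axioms for them, and in particular we do not compute their residues. This paper therefore falls short of a new case of the main conjecture for a specific $L$-function, of the kind proved in \cite{dksw}. It reduces such a statement to formal properties, a residue formula, and the determination of $a$.

In the CM example, \eqref{e:leo} follows from the algebraic independence of $p$-adic logarithms of algebraic numbers. A proof of the latter has recently been announced (see the discussion in \cite[\S1]{bleybel}). We do not use it.
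\end{remark}

\begin{remark}
The method does not apply to totally real $K$. There $K_\infty$ is cyclotomic, so a prime of norm close to $1$ splits far up $K_\infty$, and the leading terms in \S\ref{ss:ufd} vanish.
\end{remark}

\subsection{The Method}

Let $\chi\neq1$ have finite order. Let $\fq_1,\dots,\fq_r$ be primes with $\chi(\fq_i)=1$ whose norms are $p$-adically close to $1$. After these primes are added to $S$, the function $\xi$ vanishes to order $r$ at $\chi$. For $\xi=\tau$ the leading term is a multiple of
\[ R_\chi=\det(M_\chi x-y). \]
Here $x$ and $y$ are diagonal matrices that record how the character is deformed on inertia and on Frobenius at the $\fq_i$, and $M_\chi$ is a matrix of linking numbers. Our central result, Theorem~\ref{t:deriv}, says that for any zeta system the leading term is the corresponding multiple of $R_{\chi^a}$. This is a tame analogue of the Gross--Stark formula \cite{dkv}.

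At the trivial character, the pole lowers the order of vanishing from $r$ to $r-1$. A polynomial of degree $r-1$ is determined by its restrictions to the $r$ hyperplanes $x_i=0$, and (Z1) computes these. Hence all zeta systems have proportional leading terms at the trivial character. By (Z2), the product of the leading terms at the conjugates of $\chi$ is then proportional to the product of the polynomials $R_{\chi^b}$. We can arrange that these are irreducible and distinct. Once the leading terms are known, we choose the $\fq_i$ so that $R_\chi$ has the largest possible denominator as $\chi$ varies. The integrality of $\xi$ then gives Theorem~\ref{t:main}.

Several ingredients are borrowed. The induction on hyperplanes is the argument by which the Torres formula \cite{torres} determines the first coefficient of the Alexander polynomial of a link \cite{hoste}; see \cite{morishita} for the analogy between primes and links. Lemma~\ref{l:pole}(1) is an argument of Serre \cite{serre}. Limits of primes along an ultrafilter were used by Sweeting \cite{sweeting}. The choice of primes in \S\ref{ss:height} follows Kolyvagin's method as presented by Mazur and Rubin \cite{mr}. The use of auxiliary primes to force integrality is close in spirit to Bullach--Burns--Daoud--Seo \cite{bbds}. Adams operations were brought into Galois module theory by Cassou-Nogu\`es and Taylor \cite{ct}. Kumar \cite{kumar} has recently studied main conjectures in tamely ramified directions, taking the theorem of \cite{dk} as input.

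\section{The Algebraic Zeta System and its Twists}

\subsection{Consequences of the Pole}

\begin{lemma}\label{l:pole}
Let $\xi$ be a zeta system.
\begin{enumerate}
\item Statement \eqref{e:leo} holds.
\item The function $s\mapsto\xi_{F,S}(e^{s\lambda})$ has a simple pole at $s=0$, and $\xi_{F,S}(\chi)\neq0$ for all $\chi\neq1$ of finite order.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\mu_g=(g-1)\xi_{F,\Sigma}$ and let $\rho(g)$ be its augmentation. Project the identity $(h-1)\mu_g=(g-1)\mu_h$ to $\Z_p[[X_{F,\Sigma}]]$, and reduce modulo the square of the augmentation ideal. In additive notation this gives $\rho(g)h=\rho(h)g$ in $X_{F,\Sigma}$. Some $\rho(g)$ is nonzero, so $X_{F,\Sigma}/\Z_pg$ is torsion. This proves (1). It also shows that $\rho$ is a nonzero multiple of $\lambda$, which gives the pole for $S=\Sigma$. By (Z1) there is a pole for every $S$. Finally, apply (Z2) to the field $F(\chi)$ cut out by $\chi$, with $\psi=e^{s\lambda}$, and compare orders at $s=0$.
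\end{proof}

We assume \eqref{e:leo} from now on. Write $\widehat{F}_v^*$ for the pro-$p$ completion of $F_v^*$. Class field theory gives an exact sequence
\begin{equation}\label{e:cft}
0\lra F^*\otimes\Z_p\lra\bigoplus_{v\in S}\widehat{F}_v^*\oplus\bigoplus_{v\notin S,\ v\nmid\infty}\Z_p\lra X_{F,S}\lra0 .
\end{equation}
Indeed, the kernel of the first map consists of units. It is finite by \eqref{e:degree} and \eqref{e:leo}, and it is trivial because roots of unity inject into the completions. Hence for a finite set $T$ of primes outside $S$ and not above $p$, with residue fields $k_\fq$, the sequence
\begin{equation}\label{e:inertia}
0\lra\bigoplus_{\fq\in T}k_\fq^*\otimes\Z_p\lra X_{F,S\cup T}\lra X_{F,S}\lra0
\end{equation}
is exact. In particular every $X_{F,S}$ has rank one, and $\Lambda_{F,S}$ is the inverse limit of the rings $\Lambda$ attached to the towers.

Let $\varepsilon$ denote the $p$-adic cyclotomic character. Since $\Sigma'\neq\emptyset$, the largest subextension of $F(\mu_{p^\infty})/F$ that is unramified above $\Sigma'$ is finite. In particular $\lambda$ is nonzero on $G_{F(\mu_{p^\infty})}$.

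\subsection{Presentations}\label{ss:pres}

\begin{lemma}\label{l:pd}
Let $H/F$ be finite, abelian, and unramified outside $S$, with group $G$. Then $Y_{H,S}$ has projective dimension at most one over $\Z_p[G]$, and $Y_{H,S}\otimes\Q_p\cong\Q_p[G]$.
\end{lemma}

\begin{proof}
The second claim follows from \eqref{e:xy}, since $X_{H,S}\otimes\Q_p$ is the trivial representation. For the first it suffices to restrict to the Sylow $p$-subgroup. Replacing $F$ by its fixed field changes $Y_{H,S}$ by a free summand, so we may assume that $G$ is a $p$-group. Then $Y_{H,S}$ depends only on the maximal pro-$p$ quotient of $G_{F,S}$. Let $h^1$ and $h^2$ be the minimal numbers of generators and relations of this quotient. Shafarevich's bound \cite[Chapter 11]{koch} states that
\[ h^2-h^1\leq r_1(F)+r_2(F)-1-\sum_{v\in\Sigma}[F_v:\Q_p], \]
and the right side is $-1$ by \eqref{e:degree}. Fox calculus therefore gives an exact sequence $\Z_p[G]^{h^1-1}\to\Z_p[G]^{h^1}\to Y_{H,S}\to0$. The first map is injective, by comparing ranks.
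\end{proof}

Fix a tower $H_\infty$ and put $Y=Y_{H_\infty,S}$. This module is finitely generated, by Nakayama's lemma. Given $w_0\in G_F$ with $\lambda(w_0)\neq0$, choose $w_1,\dots,w_n\in G_F$ such that $d(w_0),\dots,d(w_n)$ generate $Y$. By Lemma~\ref{l:pd}, the module of relations at each finite layer is free of rank $n$. The transition maps between these modules are surjective. We obtain a presentation
\begin{equation}\label{e:pres}
0\lra\Lambda^n\xrightarrow{\ A\ }\Lambda^{n+1}\lra Y\lra0
\end{equation}
which remains exact at each finite layer. Let $A_0$ be the square matrix obtained from $A$ by deleting the row of $w_0$.

Let $T$ be as in \eqref{e:inertia}. For $\fq\in T$ choose, in a decomposition group at $\fq$, a generator $t_\fq$ of tame inertia and a Frobenius element $\phi_\fq$. Applying \eqref{e:inertia} to the layers shows that the kernel of $Y_{H_\infty,S\cup T}\to Y$ is $\bigoplus_\fq\Lambda/(\phi_\fq-\N\fq)$, with generators $d(t_\fq)$. Hence $Y_{H_\infty,S\cup T}$ has a presentation, on the generators $d(w_i)$ and $d(t_\fq)$, with matrix
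\begin{equation}\label{e:presT}
\begin{pmatrix}A&0\\ B&\diag(\phi_\fq-\N\fq)\end{pmatrix}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{p:tau}]
Put $\tau=\det(A_0)/(w_0-1)$. The row vector $(w_i-1)_i$ kills $A$, so the signed maximal minors of $A$ are the elements $(w_i-1)\tau$. Adjoining to $A$ a column that represents $d(w)$ therefore gives a matrix of determinant $\pm(w-1)\tau$. Thus $\tau$ is a pseudo-measure and the Fitting ideals are as stated. The ideals $\tau\Lambda$ are compatible as the tower varies, and units lift. So they have a common generator $\tau_{F,S}$.

Property (Z1) follows from \eqref{e:presT}. For (Z2), take $H\supset L$. The ideal $\tau\Lambda$ is the determinant of the perfect complex $Y\to\Lambda$, whose cohomology groups are $X_{H_\infty,S}$ and $\Z_p$. The corresponding complex for $L$ maps quasi-isomorphically to it. Restriction of scalars replaces a determinant by its norm, which is (Z2).

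Finally $Y_{F,\Sigma}=X_{F,\Sigma}$. So $\Res(\tau_{F,\Sigma})$ is the sum over $w$ of the ideals $\Fitt_{\Z_p}(X_{F,\Sigma}/\Z_pw)$. This gives \eqref{e:cnf}.
\end{proof}

\subsection{Adams Twists}\label{ss:twist}

Let $a\in\widehat{\Z}^*$ and $v\in S\setminus\Sigma$. Let $\sigma_v\in G_{F,S}^{\ab}$ be a Frobenius element, and let $e_v\in\Lambda_{F,S}[1/p]$ be the idempotent of the inertia group. The $p$-part of this group has order dividing $\N v-1$, so $(\N v-1)e_v$ is integral. The element $u_v=(1-\sigma_v^a)/(1-\sigma_v)$ is a unit, since $\sigma_v$ and $\sigma_v^a$ generate the same closed subgroup. Define
\begin{equation}\label{e:mv}
m_v=(1-e_v)+e_vu_v\,\frac{\N v-\sigma_v}{\N v-\sigma_v^a}
=1+\frac{(\N v-1)e_v(u_v-1)}{\N v-\sigma_v^a},
\end{equation}
and put
\[ \xi^{(a)}_{F,S}=[a](\xi_{F,S})\prod_{v\in S\setminus\Sigma}m_v. \]

\begin{prop}\label{p:twist}
If $\xi$ is a zeta system, then $\xi^{(a)}$ is a zeta system, and $\Res(\xi^{(a)}_{F,\Sigma})=\Res(\xi_{F,\Sigma})$.
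\end{prop}

\begin{proof}
Expand the product using the second expression in \eqref{e:mv}. By (Z1), the term indexed by $T\subset S\setminus\Sigma$ is an integral multiple of
\begin{equation}\label{e:term}
\prod_{v\in T}(\N v-1)e_v\cdot[a](\xi_{F,S\setminus T}).
\end{equation}
So $\xi^{(a)}_{F,S}$ is a pseudo-measure. The first expression in \eqref{e:mv} gives (Z1). The claim about residues is clear.

For (Z2), note that $\eta\mapsto\eta^a$ permutes the characters of $\Gal(L/F)$. It therefore suffices to show that $\prod_\eta m_v(\psi\eta)=\prod_{v'\mid v}m_{v'}(\psi_L)$. Both sides are $1$ unless some $\psi\eta$ is unramified at $v$. In that case let $f$ be the residue degree of $v$ in $L$. The unramified $\psi\eta$ take values $z\zeta$ at $\sigma_v$, where $z$ is fixed and each $\zeta\in\mu_f$ occurs once for every $v'\mid v$. The claim follows from the identity $\prod_{\zeta\in\mu_f}(c-z\zeta)=c^f-z^f$.
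\end{proof}

\begin{remark}
One can equally use the Euler factor $1-\psi(\fq)$ in (Z1). The same proof shows that multiplication by $\prod_v\bigl(1+(\N v-1)e_v/(1-\sigma_v)\bigr)$ turns such a family into a zeta system.
\end{remark}

\section{Auxiliary Primes}

\subsection{Limits of Primes}\label{ss:limits}

Fix a nonprincipal ultrafilter on the positive integers. The phrase ``for most $m$'' and all limits in $m$ refer to it. Fix $F\in\cF$ and $S$.

An \emph{auxiliary prime} of $F$ is a sequence $\fq=(\fq_m)$ of primes with $\N\fq_m\equiv1\pmod{p^m}$. Two sequences that agree for most $m$ are identified. An \emph{auxiliary set} $\fn$ is a finite set of auxiliary primes, and $\fn_m$ is the set of their $m$th terms. The primes above $\fn$ in a finite extension form an auxiliary set of that extension. For a character $\psi$ of $G_{F,S}^{\ab}$ we put $\psi(\fq)=\lim\psi(\fq_m)$, and we define $\lambda(\fq)$ in the same way.

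For fixed $k$, the groups $X_{F,S\cup\fn_m}/p^k$ have bounded order. Their ultraproduct is a finite group, which we identify with them for most $m$. Let $\X_F(\fn)$ be the inverse limit of these ultraproducts over $k$. Every sequence in $G_F$ defines an element of $\X_F(\fn)$. In particular the choices in \S\ref{ss:pres} give elements $t_\fq$ and $\phi_\fq$ for $\fq\in\fn$. Since $X_{F,S}$ has finite torsion, \eqref{e:inertia} gives an exact sequence
\begin{equation}\label{e:patched}
0\lra\bigoplus_{\fq\in\fn}\Z_pt_\fq\lra\X_F(\fn)\lra X_{F,S}\lra0 .
\end{equation}
Put $V_F(\fn)=\Hom(\X_F(\fn),\Q_p)$. This space has dimension $|\fn|+1$ and contains $\lambda$. It carries the linear forms
\[ x_\fq(l)=l(t_\fq),\qquad y_\fq(l)=l(\phi_\fq). \]
The $x_\fq$ are linearly independent, and $V_F(\fn\setminus\{\fq\})$ is the hyperplane $x_\fq=0$.

By compactness, a sequence of elements of the rings $\Lambda_{F,S\cup\fn_m}$ has a limit in $\Lambda_{F,S}[[\X_F(\fn)]]$. Taking limits is a ring homomorphism, so it preserves units. Let $\chi$ be a character of $G_{F,S}^{\ab}$ of finite order. Evaluating a limit at the character $\chi e^l$ gives a formal power series in $l\in V_F(\fn)$. The \emph{order} and the \emph{initial form} of such a series refer to its lowest nonzero homogeneous part.

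Now let $\xi$ be a zeta system. By (Z1) there is a unit multiple $\xi_m$ of $\xi_{F,S\cup\fn_m}$ whose image on $G^{\ab}_{F,S}$ is exactly $\xi_{F,S}$ times the Euler factors at $\fn_m$. Define
\[ \xi_{F,\fn}(\chi,l)=\frac{\bigl(\lim\,(g_m-1)\xi_m\bigr)(\chi e^l)}{\chi(g)e^{l(g)}-1}. \]
Here $g=(g_m)$ is any sequence in $G_F$ for which the denominator is a nonzero series, and the quotient does not depend on $g$. It is a power series if $\chi\neq1$. It is also a power series if $\fn\neq\emptyset$, since we can then choose two coprime denominators. Another choice of $\xi_m$ multiplies it by a series with constant term $1$, by Lemma~\ref{l:pole}(2).

A choice for $\fn$ induces one for each subset of $\fn$, by projecting and dividing by Euler factors. With these choices,
\begin{equation}\label{e:torres}
\xi_{F,\fn}(\chi,l)=\bigl(1-\chi(\fq)e^{y_\fq(l)}\bigr)\,\xi_{F,\fn\setminus\{\fq\}}(\chi,l)\qquad\text{on }x_\fq=0 .
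\end{equation}
Property (Z2) also passes to the limit. For $l\in V_F(\fn)$ it gives
\begin{equation}\label{e:artin}
\xi_{L,\fn}(\chi_L,l_L)=(\text{invertible series})\cdot\prod_\eta\xi_{F,\fn}(\chi\eta,l).
\end{equation}

We will use the following observation twice.
\begin{equation}\label{e:obs}
\parbox{0.82\textwidth}{A power series that has order at least $r$ on each of $r$ distinct hyperplanes has order at least $r$.}
\end{equation}
Indeed, its homogeneous parts of lower degree are divisible by the equations of all $r$ hyperplanes.

Let $\chi\neq1$ and put $\fs=\{\fq\in\fn:\chi(\fq)=1\}$. By \eqref{e:torres}, \eqref{e:obs}, and induction, $\xi_{F,\fn}(\chi,l)$ has order at least $|\fs|$. We define $P^\xi_\chi(\fn)$ to be the part of degree $|\fs|$ of
\[ \frac{\xi_{F,\fn}(\chi,l)}{\xi_{F,S}(\chi)\prod_{\fq\in\fn\setminus\fs}(1-\chi(\fq))}. \]
This polynomial function on $V_F(\fn)$ does not change when $S$ is enlarged. It equals $1$ if $\fs=\emptyset$. On the hyperplane $x_\fq=0$ we have
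\begin{equation}\label{e:restrict}
P^\xi_\chi(\fn)=\begin{cases}-y_\fq\,P^\xi_\chi(\fn\setminus\{\fq\})&\text{if }\fq\in\fs,\\ P^\xi_\chi(\fn\setminus\{\fq\})&\text{if }\fq\notin\fs.\end{cases}
\end{equation}

\subsection{Linking Matrices}\label{ss:linking}

Let $H/F$ be finite, abelian, and unramified outside $S$, with group $G$. Let $\fs$ be an auxiliary set that is \emph{split in $H$}, meaning that the primes of $\fs_m$ split completely for most $m$. Let $\chi\neq1$ be a character of $G$. By \eqref{e:patched} for $H$, the elements $t_\fq$ with $\fq\in\fs$ form a basis of $\X_H(\fs)\otimes_{\Z_p[G],\chi}\overline{\Q}_p$. Define the \emph{linking matrix} $M_\chi$ by the equations
\[ \phi_\fq=\sum_{\fq'\in\fs}(M_\chi)_{\fq'\fq}\,t_{\fq'} \]
in this space. It does not depend on $H$ or $S$. Put $x=\diag(x_\fq)$ and $y=\diag(y_\fq)$, and define
\[ R_\chi(\fs)=\det(M_\chi x-y). \]
We regard $R_\chi(\fs)$ either as a polynomial in $2|\fs|$ indeterminates, or as a function on $V_F(\fn)$ for any $\fn\supset\fs$. It is a linear form in each pair $(x_\fq,y_\fq)$. Setting $x_\fq=0$ turns it into $-y_\fq R_\chi(\fs\setminus\{\fq\})$.

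The linking matrix can be computed from the presentations of \S\ref{ss:pres}. Take $T=\fs_m$ in \eqref{e:presT}, and write
\[ d(\phi_\fq)=\sum_{i=0}^nC_{i\fq}\,d(w_i)+\sum_{\fq'}Z_{\fq'\fq}\,d(t_{\fq'}). \]
Delete the row of $w_0$ from $C$, and let $B,C,Z$ also denote the limits of these matrices over $\Lambda$. If $\chi(w_0)\neq1$, then
\begin{equation}\label{e:bordered}
R_\chi(\fs)=\frac{\chi(\Delta)}{\chi(\det A_0)},\qquad\text{where}\quad
\Delta=\det\begin{pmatrix}A_0&Cx\\ B&Zx-y\end{pmatrix}.
\end{equation}
To see this, consider the map $X_{H,S\cup\fs_m}\to Y_{H,S\cup\fs_m}/\langle d(w_0)\rangle$, tensored over $\Z_p[G]$ with $\Z_p[\chi]$. By \eqref{e:xy}, its kernel is killed by a nonzero constant independent of $m$. In the target we can eliminate the $d(w_i)$ after multiplying by $\chi(\det A_0)\neq0$. In the limit we get $M_\chi=\chi(Z-BA_0^{-1}C)$, and \eqref{e:bordered} follows.

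\begin{prop}\label{p:tauderiv}
Let $\chi\neq1$ have finite order, let $\fn$ be an auxiliary set, and let $\fs=\{\fq\in\fn:\chi(\fq)=1\}$. Then $P^\tau_\chi(\fn)=R_\chi(\fs)$.
\end{prop}

\begin{proof}
Take $H=F(\chi)$, and choose $w_0$ with $\chi(w_0)\neq1$ and $\lambda(w_0)\neq0$. Let $H'$ be the compositum of $H_\infty$ and the extension of $F$ with group $X_{F,S\cup\fn_m}$. It is a tower for $S\cup\fn_m$, and $H'/H_\infty$ is a finite $p$-extension. By Nakayama's lemma the $d(w_i)$ and $d(t_\fq)$ generate $Y_{H',S\cup\fn_m}$. The relations among them form a free module of rank $n+|\fn|$, which surjects onto the module of relations over $H_\infty$. So any relations lifting the columns of \eqref{e:presT} form a basis.

For the column of $\fq$, apply $d$ to the tame relation $\phi t=t^{N}\phi$, where $N=\N\fq_m$. This gives the lift
\[ \bigl(\phi-(1+t+\dots+t^{N-1})\bigr)d(t)-(t^N-1)\,d(\phi)=0 . \]
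In the limit it becomes $(\phi-1)d(t)-(t-1)d(\phi)$. Evaluate this at $\chi e^l$. If $\fq\notin\fs$, the constant term is $(\chi(\fq)-1)d(t_\fq)$. If $\fq\in\fs$, the constant term is zero and the linear term is $y_\fq d(t_\fq)-x_\fq d(\phi_\fq)$.

Up to a unit, $(w_0-1)\tau_{F,S\cup\fn_m}$ is the determinant of this presentation with the row of $w_0$ deleted. Expanding along the columns of $\fn\setminus\fs$, we find that its part of degree $|\fs|$ is
\[ (-1)^{|\fn|}\,\chi(\Delta)\prod_{\fq\in\fn\setminus\fs}(1-\chi(\fq)). \]
The image of the same determinant in $\Lambda$ is $\det(A_0)\prod_\fq(-\N\fq_m)$ times the Euler factors. With the normalization of \S\ref{ss:limits}, the result now follows from \eqref{e:bordered}.
\end{proof}

\subsection{Choosing Auxiliary Primes}

A \emph{local datum} for $(F,\fn)$ consists of continuous homomorphisms $F_v^*\to\Z_p$ for $v\in S$, and pairs $(x_\fq,y_\fq)\in\Z_p^2$ for $\fq\in\fn$.

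\begin{lemma}\label{l:cheb}
Let $F\in\cF$. There is an integer $c\geq1$ such that the following hold for every auxiliary set $\fn$ and every local datum.
\begin{enumerate}
\item Let $\sigma\in\X_F(\fn)$ be defined by a sequence in $G_{F(\mu_{p^\infty})}$. There is an auxiliary prime $\fl\notin\fn$, of absolute degree one, with Frobenius $\sigma^c$ in $\X_F(\fn)$, and an $l\in V_F(\fn\cup\{\fl\})$ that restricts to the datum and has $x_\fl(l)\neq0$.
\item Let $\theta\in G_{F(\mu_{p^\infty})}$. There are auxiliary primes $\fl,\fl'\notin\fn$ whose Frobenius elements tend to $\theta$ in $G_{F,S}^{\ab}$, and an $l\in V_F(\fn\cup\{\fl,\fl'\})$ that restricts to the datum.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E_m$ be the group of $(S\cup\fn_m)$-units. The datum defines a homomorphism $f_m\colon\prod_{v\in S\cup\fn_m}F_v^*\to\Z/p^m$, which we also restrict to $E_m$. Identify $\mu_{p^m}$ with $\Z/p^m$ and consider the Kummer map
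\[ \kappa\colon G_{F(\mu_{p^m})}\lra\Hom(E_m,\Z/p^m). \]
The subgroup $\kappa(G_{F^{\ab}})$ is the annihilator of the elements of $E_m/p^m$ that become $p^m$th powers in $F^{\ab}$. These elements inject into $H^1(\Gal(F^{\ab}/F),\mu_{p^m})$. Since $\Gal(F^{\ab}/F)$ is abelian, this group is killed by $\varepsilon(g)-1$ for every $g\in G_F$. So there is a $c$, depending only on $F$, such that $\kappa(G_{F^{\ab}})\supset c\Hom(E_m,\Z/p^m)$.

For (1), multiply $\sigma_m^c$ by an element of $G_{F^{\ab}}$ so that its image under $\kappa$ becomes $-cf_m$. By Chebotarev's theorem, choose $\fl_m$ with this Frobenius in $F(\mu_{p^m},E_m^{1/p^m})$ and in $X_{F,S\cup\fn_m}/p^m$. Let $J$ be the group of ideles that are units at the finite places outside $S\cup\fn_m$. The sum of $cf_m$ and the $p^m$th power residue symbol at $\fl_m$ is a character of $J$ that is trivial on $J\cap F^*=E_m$. Compose it with the $h$th power map, where $h$ is the class number. The result is an idele class character with values in $\Z/p^m$, unramified outside $S\cup\fn_m\cup\{\fl_m\}$. Take the limit and divide by $hc$.

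For (2), use two Frobenius elements: $\theta$, and a translate of $\theta$ by $G_{F^{\ab}}$ whose image under $\kappa$ is $\kappa(\theta)-cf_m$. Impose them also in $G_{F,S}^{\ab}/m!$. Then argue as before with the difference of the two symbols.
\end{proof}

\begin{corollary}\label{c:free}
Let $\fn$ be an auxiliary set and let $\theta\in G_{F(\mu_{p^\infty})}$. There is a nonempty auxiliary set $\fr$, disjoint from $\fn$ and consisting of primes with Frobenius $\theta$, such that the forms $y_\fq$ for $\fq\in\fn$ are linearly independent on $V_F(\fr)$. The $2|\fn|$ forms $x_\fq,y_\fq$ are then linearly independent on $V_F(\fn\cup\fr)$.
\end{corollary}

\begin{proof}
For each $\fq\in\fn$, apply Lemma~\ref{l:cheb}(2) to the datum with $y_\fq=1$ and all other entries zero.
\end{proof}

We say that such a set $\fr$ \emph{frees} $\fn$.

\begin{prop}\label{p:generic}
Let $H/F$ and $G$ be as in \S\ref{ss:linking}, and let $\fs\neq\emptyset$ be split in $H$. There is an auxiliary prime $\fq_0$, split in $H$ and with $\lambda(\fq_0)\neq0$, such that the polynomials $R_\chi(\fs\cup\{\fq_0\})$, for the characters $\chi\neq1$ of $G$, are irreducible and pairwise distinct.
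\end{prop}

\begin{proof}
A new prime adds to $M_\chi$ a column $u_\chi$, a row $v_\chi$, and a diagonal entry $z_\chi$. Writing $R_\chi=R_\chi(\fs)$, we have
\[ R_\chi(\fs\cup\{\fq_0\})=(z_\chi x_0-y_0)R_\chi-x_0Q_\chi,\qquad Q_\chi=v_\chi\,x\,\adj(M_\chi x-y)\,u_\chi . \]
This is irreducible if $R_\chi$ and $Q_\chi$ are coprime. Suppose that the polynomials for $\chi$ and $\chi'$ agree. Then $R_\chi=R_{\chi'}$, and setting $x=0$ gives $z_\chi=z_{\chi'}$, so $Q_\chi=Q_{\chi'}$. It therefore suffices to make each $Q_\chi$ prime to $R_\chi$, and the $Q_\chi$ pairwise distinct.

Let $f$ be an irreducible factor of $R_\chi$. Since $R_\chi$ is homogeneous and restricts to $\pm\prod y_\fq$ at $x=0$, the factor $f$ involves some $y_\fq$. The corresponding diagonal entry of $x\adj(M_\chi x-y)$ is $-x_\fq\,\partial R_\chi/\partial y_\fq$. It is nonzero and does not involve $y_\fq$, so it is not divisible by $f$. Hence our conditions hold on a nonempty Zariski open set of tuples $(u_\chi,v_\chi)_\chi$. This set is stable under scaling all the $v_\chi$ by the same nonzero constant.

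Apply Lemma~\ref{l:cheb}(1) to the field $H$ and the primes above $\fs$, with a datum whose $x$-entries are zero. Let $\fq_0$ be the prime of $F$ below $\fl$. The column $u_\chi$ is the image of $\sigma^c$ in $\X_H(\fs)\otimes_\chi\overline{\Q}_p$, and $\sigma^c$ ranges over a subgroup of finite index in $\X_H(\fs)$. The functional $\sum_{g\in G}\chi(g)^{-1}\,l\circ g$ kills $t_\fq$ for $\fq\in\fs$, and takes the value $x_\fl(l)$ on $t_{\fq_0}$. Therefore
\[ (v_\chi)_\fq=x_\fl(l)^{-1}\sum_{g\in G}\chi(g)^{-1}\,l(g\phi_\fq). \]
The numbers $l(g\phi_\fq)$ are the $y$-entries of the datum, so they are arbitrary elements of $\Z_p$. Up to a common scaling of the $v_\chi$, the tuples obtained are thus Zariski dense. This remains true if we require $\lambda(\sigma)\neq0$.
\end{proof}

\section{The Derivative Formula}

Fix a zeta system $\xi$. Let $\cC_F$ be the set of finite order characters of $G_F$ that are unramified above $\Sigma'$ and at infinity, and are nontrivial on $G_{F(\mu_{p^\infty})}$. It contains all but finitely many of the finite order characters of any tower. The goal of this section is the following result.

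\begin{theorem}\label{t:deriv}
There is an $a\in\widehat{\Z}^*$ such that
\[ P^\xi_\chi(\fn)=R_{\chi^a}(\fs) \]
for all $F\in\cF$, all $\chi\in\cC_F$, and all auxiliary sets $\fn$, where $\fs=\{\fq\in\fn:\chi(\fq)=1\}$.
\end{theorem}

\subsection{The Trivial Character}

For $L\in\cF$ let $\rho_L\in\Q_p^*$ be the value of $\xi_{L,S}(e^{s\lambda})/\tau_{L,S}(e^{s\lambda})$ at $s=0$.

\begin{lemma}\label{l:trivial}
For every auxiliary set $\fn$ of $L$, the difference
\[ \xi_{L,\fn}(1,l)-\rho_L\,\tau_{L,\fn}(1,l) \]
is a power series of order at least $|\fn|$.
\end{lemma}

\begin{proof}
If $\fn=\emptyset$, the poles cancel. Otherwise both terms are power series. By \eqref{e:torres} and induction, their difference has order at least $|\fn|$ on each hyperplane $x_\fq=0$. Now apply \eqref{e:obs}.
\end{proof}

\subsection{Unique Factorization}\label{ss:ufd}

\begin{prop}\label{p:pi}
For each $\chi\in\cC_F$ there is a unique generator $\pi(\chi)$ of the group $\langle\chi\rangle$ such that $P^\xi_\chi(\fn)=R_{\pi(\chi)}(\fs)$ for all $\fn$.
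\end{prop}

\begin{proof}
Put $H=F(\chi)$. Choose $\theta\in G_{F(\mu_{p^\infty})}$ with $\chi(\theta)\neq1$ and $\lambda(\theta)\neq0$. This is possible because a group is not the union of two proper subgroups. In this proof, all sets that free another set consist of primes with Frobenius $\theta$.

We first treat sets of the form $\fn=\fn_1\cup\fr$, where $\fr$ frees $\fn_1$ and the polynomials $R_\eta(\fs)$ for the generators $\eta$ of $\langle\chi\rangle$ are irreducible.

Let $F\subset L\subset H$, and let $n_L$ be the number of auxiliary primes of $L$ above $\fn$. We claim that $\tau_{L,\fn}(1,l_L)$ has order at most $n_L-1$ on $V_F(\fn)$. By \eqref{e:torres}, its restriction to $V_F(\fr)$ is $\tau_{L,\fr}(1,l_L)$ times one factor for each prime above $\fn_1$. These factors have order exactly one, because the forms $y_\fq$ are nonzero on $V_F(\fr)$. On the line through $\lambda$, the series $\tau_{L,\fr}(1,l_L)$ is $\tau_{L,S}(e^{s\lambda})$ times one factor for each prime above $\fr$. These factors also have order exactly one, because $\lambda(\theta)\neq0$. Since $\tau_{L,S}(e^{s\lambda})$ has a pole, the claim follows.

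By Lemma~\ref{l:trivial}, the initial forms of $\xi_{L,\fn}(1,l_L)$ and $\tau_{L,\fn}(1,l_L)$ on $V_F(\fn)$ are therefore proportional. For $\eta\in\langle\chi\rangle$ let $q_\eta$ be the ratio of the initial forms of $\xi_{F,\fn}(\eta,l)$ and $\tau_{F,\fn}(\eta,l)$. By \eqref{e:artin}, the product of the $q_\eta$ over any subgroup of $\langle\chi\rangle$ is a nonzero constant. By M\"obius inversion, so is the product over the generators.

For a generator $\eta$, the initial form of $\tau_{F,\fn}(\eta,l)$ is a multiple of $R_\eta(\fs)$, by Proposition~\ref{p:tauderiv}. This is an irreducible polynomial of degree $|\fs|$ on $V_F(\fn)$, by Corollary~\ref{c:free}. Each $\xi_{F,\fn}(\eta,l)$ has order at least $|\fs|$. It follows that $\prod_\eta P_\eta^\xi(\fn)$ is a nonzero multiple of $\prod_\eta R_\eta(\fs)$. By unique factorization, $P^\xi_\chi(\fn)$ is a multiple of $R_\eta(\fs)$ for some generator $\eta$. Both restrict to $\prod_{\fq\in\fs}(-y_\fq)\neq0$ on $V_F(\fr)$. Hence
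\begin{equation}\label{e:PR}
P^\xi_\chi(\fn)=R_\eta(\fs).
\end{equation}

We now pass to arbitrary sets. By \eqref{e:restrict}, an identity \eqref{e:PR} descends from $\fn$ to $\fn\setminus\{\fq\}$ whenever $y_\fq$ is nonzero on $V_F(\fn\setminus\{\fq\})$. This is so if $\lambda(\fq)\neq0$. By Proposition~\ref{p:generic} and Corollary~\ref{c:free}, we can fix a set $\fn_0$ of primes with $\lambda(\fq)\neq0$ such that the $R_\eta$ are pairwise distinct functions on $V_F(\fn_0)$.

Given any $\fn$, enlarge $\fn\cup\fn_0$ by a prime from Proposition~\ref{p:generic}, and then by a set $\fr$ that frees the result. The identity \eqref{e:PR} holds for the enlarged set, with some $\eta$. It descends to $\fn$, since all the other primes have $\lambda(\fq)\neq0$. It also descends to $\fn_0$, if we remove the primes of $\fr$ last. So $\eta$ is determined by $\fn_0$ and does not depend on $\fn$.
\end{proof}

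\subsection{The Exponent is Universal}

\begin{lemma}\label{l:restr}
Let $L/F$ be cyclic and unramified above $\Sigma'$ and at infinity. If $\chi\in\cC_F$ and $\chi_L\in\cC_L$, then $\pi(\chi)_L=\pi(\chi_L)$.
\end{lemma}

\begin{proof}
Write $\pi(\chi_L)=\chi_L^b$, with $b$ prime to the order of $\chi$. Let $\fs$ be a set given by Proposition~\ref{p:generic} for $H=L(\chi_L)$, so that the polynomials $R_{\chi'}(\fs)$ for $\chi'\neq1$ are irreducible and distinct. They are not proportional, since they agree at $x=0$. Free $\fs$ by a set $\fr$ with Frobenius $\theta\in G_{L(\mu_{p^\infty})}$, where $\chi(\theta)\neq1$. Put $\fn=\fs\cup\fr$.

By Propositions~\ref{p:tauderiv} and~\ref{p:pi} over $L$, we have $P^\xi_{\chi_L}(\fn)=P^\tau_{\chi_L^b}(\fn)$. Restrict this to $V_F(\fn)$, and apply \eqref{e:artin} to both systems. We find that $\prod_\eta R_{\pi(\chi\eta)}(\fs)$ and $\prod_\eta R_{\chi^b\eta}(\fs)$ are proportional, where $\eta$ runs over the characters of $\Gal(L/F)$. Hence $\pi(\chi)=\chi^b\eta$ for some $\eta$.
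\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:deriv}]
By compactness it suffices to find a common exponent for finitely many pairs $(F,\chi)$. Let $N$ be a common multiple of the orders of the characters. Choose a prime $q\equiv1\pmod{2N}$, different from $p$ and unramified in all the fields $F(\chi)$. Let $\nu\in\cC_K$ be the restriction of an even Dirichlet character of conductor $q$ and order $N$. Write $\pi(\nu)=\nu^a$ with $a\in\widehat{\Z}^*$.

Take one of the pairs, with $\chi$ of order $n$. Let $L_1=F(\nu^n)$, and let $L_2/L_1$ be cut out by $\chi\nu^{-1}$. The extension $L_2/F$ is totally ramified above $q$, so it is linearly disjoint from $F(\chi,\mu_{p^\infty})$. Hence $\chi_{L_2}=\nu_{L_2}$ has order $n$ and lies in $\cC_{L_2}$. Apply Lemma~\ref{l:restr} along towers of cyclic extensions from $F$ to $L_2$ and from $K$ to $L_2$. This gives $\pi(\chi)_{L_2}=\pi(\nu)_{L_2}=\chi_{L_2}^a$. Therefore $\pi(\chi)=\chi^a$.
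\end{proof}

\section{From Derivatives to Fitting Ideals}

Let $a$ be as in Theorem~\ref{t:deriv}. Fix a tower $H_\infty/F$, with layers $H_m$. The ring $\Lambda$ is Cohen--Macaulay. So an element of its total ring of fractions lies in $\Lambda$ as soon as it lies in $\Lambda_\fP$ for every prime $\fP$ of height one. Such a prime is of one of two kinds. If $p\in\fP$, then $\Lambda/\fP$ is a power series ring over a finite field, and $\gamma-c\notin\fP$ whenever $\lambda(\gamma)\neq0$ and $c\in\Z_p$. If $p\notin\fP$, then $\fP$ is the kernel of a character, and $\Lambda_\fP$ is a discrete valuation ring.

\subsection{The Rows of \texorpdfstring{$B$}{B}}\label{ss:kummer}

We first describe the matrix $B$ of \eqref{e:presT} by Kummer theory. Let $L\in\cF$ and $z\in X_{L,S}[p^m]$. Lift $z$ to the middle term of \eqref{e:cft} and multiply by $p^m$. This gives a well-defined class
\[ \alpha_z\in L^*/(L^*)^{p^m}. \]
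The kernel of $z\mapsto\alpha_z$ is the image of $\bigoplus_{v\in S}\mu_{p^m}(L_v)$. Suppose that the primes of $T$ have norm congruent to $1$ modulo $p^m$. Comparing \eqref{e:cft} for $S$ and $S\cup T$ shows that the connecting map
\begin{equation}\label{e:snake}
X_{L,S}[p^m]\lra\bigoplus_{\fq\in T}k_\fq^*/p^m
\end{equation}
of \eqref{e:inertia} sends $z$, up to sign, to the power residue symbols of $\alpha_z$. If $\sigma$ is a Frobenius element at $\fq$, the symbol at $\fq$ is the Kummer pairing $\langle\sigma,\alpha_z\rangle\in\mu_{p^m}\cong\Z/p^m$.

Put $G_m=\Gal(H_m/F)$ and $\Lambda_m=(\Z/p^m)[G_m]$. Let $E$ be the cokernel of the transpose of $A$. By \eqref{e:xy} and \eqref{e:pres}, the kernel of $A$ on $\Lambda_m^n$ is $Y_{H_m,S}[p^m]=X_{H_m,S}[p^m]$. Since $\Lambda_m$ is self-injective,
\[ E\otimes_\Lambda\Lambda_m=\Hom_{\Lambda_m}\bigl(X_{H_m,S}[p^m],\Lambda_m\bigr). \]
Let $\fq$ be a prime of $F$ with a Frobenius element $\sigma\in G_{H_m(\mu_{p^m})}$. The row of $\fq$ in $B$ defines an element of $E\otimes\Lambda_m$. Up to sign, this element is the connecting map \eqref{e:snake} for $H_m$ and the primes above $\fq$. Up to a factor in $(\Z/p^m)^*$, it is therefore
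\[ v_m(\sigma)\colon z\longmapsto\sum_{g\in G_m}\langle\sigma,g^{-1}\alpha_z\rangle\,g . \]

Let $\Omega=\prod_mG_{H_m(\mu_{p^m})}$. Define homomorphisms $u\colon\Omega\to Y$ and $v\colon\Omega\to E$ by
\[ u(\sigma)=\lim d(\sigma_m),\qquad v(\sigma)=\lim v_m(\sigma_m). \]

\begin{lemma}\label{l:span}
\begin{enumerate}
\item The image of $u(\Omega)$ generates $Y/\Lambda d(w_0)=\coker(A_0)$ after inverting $w_0-1$.
\item Let $\gamma\in G_F$, let $\gamma_v\in G_{F_v}$ for $v\in S$, and put
\[ \beta=(\gamma-\varepsilon(\gamma))\prod_{v\in S}(\gamma_v-\varepsilon(\gamma_v))\in\Lambda. \]
Then $v(\Omega)\supset\beta E$.
\end{enumerate}
\end{lemma}

\begin{proof}
The commutator of $w_0$ and $w_i$ defines a constant sequence in $\Omega$. Its image under $u$ is $(w_0-1)d(w_i)-(w_i-1)d(w_0)$. This proves (1).

By Kummer theory, the image of $v_m$ consists of all the functionals that vanish on
\[ N_m=\{z:\alpha_z\text{ is a $p^m$th power in }H_m(\mu_{p^m})\}. \]
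The map $z\mapsto\alpha_z$ sends $N_m$ into $H^1(\Gal(H_m(\mu_{p^m})/H_m),\mu_{p^m})$. The element $\gamma$ acts on this group by $\varepsilon(\gamma)$, because $H_m(\mu_{p^m})/F$ is abelian. The kernel of $z\mapsto\alpha_z$ comes from the local roots of unity above the primes $v\in S$, on which $\gamma_v$ acts by $\varepsilon(\gamma_v)$. So $\beta$ kills $N_m$, and (2) follows.
\end{proof}

\subsection{Primes of Height One}\label{ss:height}

\begin{prop}\label{p:height}
Let $\fP\subset\Lambda$ be a prime of height one, and put $\fP'=[a]^{-1}\fP$. Suppose that $w_0$ and $\beta$ can be chosen with $(w_0-1)\beta\notin\fP'$. Then $\xi_{F,S}\in[a](\tau_{F,S})\,\Lambda_\fP$.
\end{prop}

\begin{proof}
Let $k$ be the residue field of $\Lambda_{\fP'}$, and let $r$ be the corank of $A_0$ over $k$. Since $w_0-1$ is invertible in $k$, the row of $w_0$ in $A$ is a combination of the other rows. So $E\otimes k$ is the dual of the kernel of $A_0$ over $k$. By Lemma~\ref{l:span}, $u(\Omega)$ spans $\coker(A_0)\otimes k$ and $v(\Omega)$ spans $E\otimes k$. Choose $\sigma_1,\dots,\sigma_r\in\Omega$ one at a time, so that the $u(\sigma_i)$ and the $v(\sigma_i)$ are bases of these two spaces. At each step we need only avoid two proper subgroups of $\Omega$.

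Let $\fq_{i,m}$ be distinct primes of $F$ with Frobenius $\sigma_{i,m}$ in a sufficiently large finite Galois extension. This extension is taken to contain $H_m(\mu_{p^m})$, the $p^m$th roots of the $\alpha_z$, and the extension of $H_m$ with group $X_{H_m,S}/p^m$. We obtain an auxiliary set $\fs$ of $r$ primes that is split in every layer. The columns of $C$ represent the $u(\sigma_i)$, and the rows of $B$ represent unit multiples of the $v(\sigma_i)$. It follows that the determinant $\Delta$ of \eqref{e:bordered} satisfies
\begin{equation}\label{e:unit}
\Delta\notin\fP'\qquad\text{for all }x_\fq,y_\fq\in\Z_p\text{ with }x_\fq\notin\fP'.
\end{equation}
Indeed, let $(b,b')$ lie in the kernel of the matrix over $k$. Then $Cxb'$ lies in the image of $A_0$, so $b'=0$. Now $A_0b=0$ and $Bb=0$, so $b=0$.

Next we find an auxiliary set $\fr$ and a homomorphism $l\colon\X_F(\fs\cup\fr)\to\Z_p$ such that $x_\fq(l)\notin\fP'$ for all $\fq\in\fs$. If $p\notin\fP$, take $\fr=\emptyset$ and use \eqref{e:patched}.

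If $p\in\fP$, fix $\theta\in G_{F(\mu_{p^\infty})}$ with $\lambda(\theta)\neq0$. For each $i$ let $\fr$ contain two primes, with Frobenius $\theta$ and $\theta\sigma_{i,m}$ at stage $m$. Add the power residue symbols at $\fq_{i,m}$ and at the first of these primes, subtract the symbol at the second, and sum over $i$. The resulting character vanishes on the image of \eqref{e:snake} for the field $F$. It therefore extends to a homomorphism $X_{F,S\cup\fs_m\cup\fr_m}/p^m\to\Z/p^m$. The limit $l$ has $x_\fq(l)\in\Z_p^*$ for $\fq\in\fs$. The Frobenius elements of all the primes in $\fr$ tend to $\theta$ in $\Gal(H_\infty/F)$.

Put $e=(1-\theta)^{|\fr|}$, with $e=1$ if $\fr$ is empty. In both cases $e\notin\fP$.

Form $\lim\,(w_0-1)\xi_m$ for the set $\fs\cup\fr$, and map it to $\Lambda[[T]]$ by sending $g\in\X_F(\fs\cup\fr)$ to $(1+T)^{l(g)}$. Let $\delta\in\Lambda$ be the coefficient of $T^r$. All but finitely many finite order characters $\chi$ of the tower lie in $\cC_F$ and satisfy $\chi(w_0)\neq1$ and $\chi(e)\neq0$. For these, Theorem~\ref{t:deriv} and \eqref{e:bordered} give
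\[ \chi(\delta)=(\chi(w_0)-1)\,\xi_{F,S}(\chi)\,\chi(e)\,\frac{\chi^a(\Delta)}{\chi^a(\det A_0)}, \]
where $\Delta$ is evaluated at $l$. By Weierstrass preparation,
\[ \delta\cdot[a](\det A_0)=(w_0-1)\,\xi_{F,S}\cdot e\cdot[a](\Delta) \]
in $\Lambda$. The factors $w_0-1$, $e$, and $[a](\Delta)$ are units in $\Lambda_\fP$, the last by \eqref{e:unit}. Since $\det A_0$ is a multiple of $\tau_{F,S}$, the result follows.
\end{proof}

Put $c_{F,S}=\xi_{F,S}/\tau^{(a)}_{F,S}$. Call a character $\psi$ \emph{exceptional} if $\psi^a=\varepsilon$ on $G_{F_v}$ for some $v\in\Sigma$.

\begin{corollary}\label{c:height}
We have $c_{F,S}\in\Lambda_\fP$ for every prime $\fP$ of height one that is not the kernel of an exceptional character.
\end{corollary}

\begin{proof}
Suppose that $p\in\fP$. By \eqref{e:fd} we can choose $\gamma$ and all the $\gamma_v$ outside the kernel of $\lambda$, so Proposition~\ref{p:height} applies. The element $m_v$ lies in $\Lambda_\fP$, by the second expression in \eqref{e:mv}. It is a unit there, by the first. This gives the result.

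Suppose that $\fP$ is the kernel of $\psi$. Both $\xi$ and $\tau^{(a)}$ satisfy (Z1), so we may shrink $S$ and the tower until $\psi$ is ramified at every $v\in S\setminus\Sigma$. Then $m_v=1$ in $\Lambda_\fP$. If $\psi=1$, then $(w_0-1)\tau^{(a)}_{F,\Sigma}$ is a unit in $\Lambda_\fP$ by (Z3), and we are done. Otherwise choose $w_0$ with $\psi(w_0)\neq1$. The character $\psi^a$ differs from $\varepsilon$ on $G_{F_v}$ for every $v\in S$, since $\psi$ is not exceptional and $\varepsilon$ is unramified outside $p$. So Proposition~\ref{p:height} applies again.
\end{proof}

\subsection{Exceptional Characters}

We treat the remaining primes by deforming in one more direction.

\begin{prop}\label{p:exceptional}
We have $c_{F,S}\in\Lambda_{F,S}$.
\end{prop}

\begin{proof}
Let $\Sigma_0$ be the set of primes $v\in\Sigma$ of $F$ such that $\lambda$ and $\log\varepsilon$ are proportional on $G_{F_v}$. The group $\widehat{F}_v^*$ has rank at least two. So for $v\in\Sigma_0$ there is a $\gamma_v\in G_{F_v}$, of infinite order in $\widehat{F}_v^*$, with $\lambda(\gamma_v)=0$ and $\varepsilon(\gamma_v)=1$. Its image in the group of any tower has finite order. Put
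\[ \omega=\prod_{v\in\Sigma_0}(\gamma_v-1). \]
Suppose that $\fP$ is the kernel of a character $\psi$ that is exceptional at $v$. Then $v\in\Sigma_0$, because $\log\psi$ is a multiple of $\lambda$. Moreover $\psi(\gamma_v)=1$, so $\omega=0$ in $\Lambda_\fP$. Corollary~\ref{c:height} now shows that $\omega c_{F,S}\in\Lambda$ for every tower. Thus
\begin{equation}\label{e:omega}
\omega\,\xi_{F,S}\in\tau^{(a)}_{F,S}\,\Lambda_{F,S}\qquad\text{for every }S.
\end{equation}

Fix $S$, a tower, and a prime $\fP$ of height one with $p\notin\fP$. Choose $\theta\in G_{F(\mu_{p^\infty})}$ with $\lambda(\theta)\neq0$. By Lemma~\ref{l:cheb}(2) there is a set $\fr$ of two auxiliary primes with Frobenius $\theta$, and a homomorphism $l\colon\X_F(\fr)\to\Z_p$ with $l(\gamma_v)\neq0$ for all $v\in\Sigma_0$. Apply \eqref{e:omega} to $S\cup\fr_m$, multiply by $w_0-1$, take the limit, and specialize by $(1+T)^l$. We obtain
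\[ \omega(T)f(T)\in g(T)\,\Lambda_\fP[[T]], \]
where
\[ f(0)=(w_0-1)(1-\theta)^2\xi_{F,S},\qquad g(0)=(w_0-1)(1-\theta)^2\tau^{(a)}_{F,S}\neq0. \]
Here $\omega(T)=\prod_v(\zeta_v(1+T)^{l(\gamma_v)}-1)$ for certain roots of unity $\zeta_v$. Since $p$ is invertible in $\Lambda_\fP$, this is a unit times a power of $T$. The element $T$ is prime and does not divide $g(T)$, so $g(T)$ divides $f(T)$. Setting $T=0$ gives $c_{F,S}\in\Lambda_\fP$. Together with Corollary~\ref{c:height}, this shows that $c_{F,S}\in\Lambda$ for every tower.
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Statement \eqref{e:leo} is Lemma~\ref{l:pole}, and (1) is Proposition~\ref{p:exceptional}.

The system $\tau^{(a)}$ satisfies the class number formula, by Propositions~\ref{p:tau} and~\ref{p:twist}. This gives one direction of (2). Conversely, suppose that $\xi$ satisfies it. Then $c_{L,\Sigma}$ has unit augmentation for all $L\in\cF$, and by (Z1) so does $c_{L,S}$. For a cyclic extension $L/F$ unramified outside $S$, property (Z2) shows that $\prod_\eta\eta(c_{F,S})$ is a unit. Each factor is integral, so each is a unit. Hence $c_{F,S}$ lies in no maximal ideal of any $\Lambda$, and it is a unit.

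For (3), let $\chi\in\cC_K$ and let $\fn$ be an auxiliary set of $K$. The hypothesis, applied to the sets $S\cup\fn_m$, shows that $\xi_{K,\fn}(\chi,l)$ is $\tau^{(b)}_{K,\fn}(\chi,l)$ times a power series. Its constant term is $\xi_{K,S}(\chi)/\tau^{(b)}_{K,S}(\chi)\neq0$.

For $\fq\in\fn$ the elements $(\N\fq_m-1)e_{\fq_m}$ tend to zero. So by \eqref{e:term} the factors $m_{\fq_m}$ disappear in the limit. The factors $m_v$ for $v\in S\setminus\Sigma$ become invertible series. Therefore $\tau^{(b)}_{K,\fn}(\chi,l)$ is an invertible series times $\tau_{K,\fn}(\chi^b,bl)$. By Proposition~\ref{p:tauderiv} and Theorem~\ref{t:deriv}, the functions $R_{\chi^a}(\fs)$ and $R_{\chi^b}(\fs)$ are proportional for every $\fn$. By Proposition~\ref{p:generic} and Corollary~\ref{c:free}, we have $\chi^a=\chi^b$. The set $\cC_K$ contains characters of every order greater than one, so $a=b$.
\end{proof}

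\begin{proof}[Proof of Corollary~\ref{c:ascend}]
By Theorem~\ref{t:main}(3) the exponent is $1$, and (2) follows from Theorem~\ref{t:main}(2).

For (1), let $G=\Gal(H/F)$ and let $n$ be the order of $w$ in $G$. By Theorem~\ref{t:main}(1) and Proposition~\ref{p:tau}, the element $(w-1)\xi_{F,S}$ lies in the Fitting ideal of $Y_{H,S}/\Z_p[G]d(w)$, so it annihilates this module. By \eqref{e:xy}, the intersection of $X_{H,S}$ with $\Z_p[G]d(w)$ is generated by $(1+w+\dots+w^{n-1})d(w)=d(w^n)$. The module therefore contains $X_{H,S}/\Z_p[G]w^n$. Since $w^n$ lies in an inertia group, this quotient surjects onto $\Cl(H)\otimes\Z_p$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bleybel} A.~Bleybel, \emph{Varying-prime rigidity for $p$-adic exponentials and abelian formal groups}, arXiv:2612.39936.

\bibitem{bbds} D.~Bullach, D.~Burns, A.~Daoud, and S.~Seo, \emph{Dirichlet $L$-series at $s=0$ and the scarcity of Euler systems}, arXiv:2111.14689.

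\bibitem{ct} Ph.~Cassou-Nogu\`es and M.~J.~Taylor, \emph{Op\'erations d'Adams et groupe des classes d'alg\`ebre de groupe}, J. Algebra \textbf{95} (1985).

\bibitem{coates} J.~Coates, \emph{$p$-adic $L$-functions and Iwasawa's theory}, in Algebraic Number Fields (Durham, 1975), Academic Press, 1977.

\bibitem{colmez} P.~Colmez, \emph{R\'esidu en $s=1$ des fonctions z\^eta $p$-adiques}, Invent. Math. \textbf{91} (1988).

\bibitem{cs} P.~Colmez and L.~Schneps, \emph{$p$-adic interpolation of special values of Hecke $L$-functions}, Compositio Math. \textbf{82} (1992).

\bibitem{dk} S.~Dasgupta and M.~Kakde, \emph{On the Brumer--Stark conjecture}, Ann. of Math. \textbf{197} (2023).

\bibitem{dksw} S.~Dasgupta, M.~Kakde, J.~Silliman, and J.~Wang, \emph{The Brumer--Stark conjecture over $\Z$}, arXiv:2310.16399.

\bibitem{dkv} S.~Dasgupta, M.~Kakde, and K.~Ventullo, \emph{On the Gross--Stark conjecture}, Ann. of Math. \textbf{188} (2018).

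\bibitem{ht} H.~Hida and J.~Tilouine, \emph{On the anticyclotomic main conjecture for CM fields}, Invent. Math. \textbf{117} (1994).

\bibitem{hoste} J.~Hoste, \emph{The first coefficient of the Conway polynomial}, Proc. Amer. Math. Soc. \textbf{95} (1985).

\bibitem{hsieh} M.-L.~Hsieh, \emph{Eisenstein congruence on unitary groups and Iwasawa main conjectures for CM fields}, J. Amer. Math. Soc. \textbf{27} (2014).

\bibitem{katz} N.~Katz, \emph{$p$-adic $L$-functions for CM fields}, Invent. Math. \textbf{49} (1978).

\bibitem{ks} G.~Kings and J.~Sprang, \emph{Eisenstein--Kronecker classes, integrality of critical values of Hecke $L$-functions and $p$-adic interpolation}, Ann. of Math. \textbf{202} (2025).

\bibitem{koch} H.~Koch, \emph{Galois Theory of $p$-Extensions}, Springer, 2002.

\bibitem{kumar} A.~Kumar, \emph{Horizontal Iwasawa theory and applications}, arXiv:2612.08228.

\bibitem{mr} B.~Mazur and K.~Rubin, \emph{Kolyvagin systems}, Mem. Amer. Math. Soc. \textbf{168} (2004).

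\bibitem{morishita} M.~Morishita, \emph{Knots and Primes}, Springer, 2012.

\bibitem{nsw} J.~Neukirch, A.~Schmidt, and K.~Wingberg, \emph{Cohomology of Number Fields}, 2nd ed., Springer, 2008.

\bibitem{rw} J.~Ritter and A.~Weiss, \emph{Toward equivariant Iwasawa theory}, Manuscripta Math. \textbf{109} (2002).

\bibitem{rubin} K.~Rubin, \emph{The ``main conjectures'' of Iwasawa theory for imaginary quadratic fields}, Invent. Math. \textbf{103} (1991).

\bibitem{serre} J.-P.~Serre, \emph{Sur le r\'esidu de la fonction z\^eta $p$-adique d'un corps de nombres}, C. R. Acad. Sci. Paris \textbf{287} (1978).

\bibitem{sweeting} N.~Sweeting, \emph{Kolyvagin's conjecture and patched Euler systems in anticyclotomic Iwasawa theory}, arXiv:2012.11771.

\bibitem{torres} G.~Torres, \emph{On the Alexander polynomial}, Ann. of Math. \textbf{57} (1953).

\bibitem{wiles} A.~Wiles, \emph{The Iwasawa conjecture for totally real fields}, Ann. of Math. \textbf{131} (1990).

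\end{thebibliography}

\end{document}
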